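\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\setenumerate{label={\normalfont(\roman*)},itemsep=0em}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathscr F}
\newcommand{\E}{\mathscr E}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\allowdisplaybreaks

\title{The sharp range of global higher integrability for minimisers of convex functionals with $(p,q)$-growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
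\maketitle

\begin{abstract}
Let $F(x,z)$ be $p$-strongly convex with $(p,q)$-growth in $z$ and $\alpha$-H\"older continuous in $x$. We show that on Lipschitz domains minimisers of $\int_\Omega F(x,Du)\dd x$ lie in $W^{1,q}(\Omega,\R^m)$ whenever $q\le\frac{(n+\alpha)p}{n}$. The borderline exponent is included, and no hypothesis excluding the Lavrentiev phenomenon is needed. For $m\ge2$ we show that this range is optimal for every $n\ge2$, $p$ and $\alpha$. For $m=1$ we obtain the range $q<p+\alpha\max\{1,\frac{p-1}{n-1}\}$, which is optimal up to its endpoint.
\end{abstract}

\section{Introduction and results}
This paper concerns the Dirichlet problem
\[
\min_{u\in W^{1,p}_g(\Omega,\R^m)}\F(u),\qquad \F(u)=\int_\Omega F(x,Du)-f\cdot u\dd x,
\]
where $\Omega\subset\R^n$ is a bounded Lipschitz domain, $n\ge2$, and $W^{1,p}_g=g+W^{1,p}_0$. We ask for which exponents convexity, $(p,q)$-growth and H\"older continuity in $x$ are enough to place the minimiser in $W^{1,q}(\Omega)$. The integrand is subject to the following hypotheses.

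\textit{Let $1<p\le q<\infty$ and $0<\alpha\le1$. There are $\mu\ge0$ and $\nu,\Lambda>0$ such that, for $x,y\in\Omega$ and $z\in\R^{m\times n}$,}
\begin{gather}
z\mapsto F(x,z)-\nu(\mu^2+|z|^2)^{\frac p2}\quad\text{is convex},\tag{H1}\label{H1}\\
|F(x,z)|\le\Lambda(1+|z|^2)^{\frac q2},\tag{H2}\label{H2}\\
|F(x,z)-F(y,z)|\le\Lambda|x-y|^\alpha(1+|z|^2)^{\frac q2}.\tag{H3}\label{H3}
\end{gather}
If $F$ is $C^1$ in $z$ and $\mu>0$, these are, up to the values of the constants, the hypotheses (H1)--(H3) of Koch \cite{Koch}; see \eqref{eq:V}.

\begin{definition}
A \textbf{pointwise minimiser} is a minimiser of $\F$ in $W^{1,p}_g(\Omega)$. A \textbf{relaxed minimiser} is a minimiser in $W^{1,p}_g(\Omega)$ of
\[
\overline\F(v)=\inf\Big\{\liminf_{j\to\infty}\F(v_j):v_j\in W^{1,q}_g(\Omega),\ v_j\rightharpoonup v\text{ in }W^{1,p}(\Omega)\Big\}.
\]
The \textbf{Lavrentiev phenomenon} occurs if $\inf_{W^{1,p}_g}\F<\inf_{W^{1,q}_g}\F$.
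\end{definition}

Regularity under $(p,q)$-growth goes back to Marcellini \cite{Mar89,Mar91}. We recall only the work closest to ours. For $q<\frac{(n+\alpha)p}n$, Esposito, Leonetti and Mingione \cite{ELM} proved $W^{1,q}_{\rm loc}$-regularity provided there is no Lavrentiev gap. The gap was excluded in \cite{ELP} under the structure condition
\begin{equation}\label{H4}
\text{each small set $\overline{B_\e(x)\cap\Omega}$ contains $\hat y$ with $F(\hat y,\cdot)\le F(y,\cdot)$ for all its points $y$.}\tag{H4}
\end{equation}
In the same open range, Koch \cite{Koch} proved global $W^{1,q}$-regularity of relaxed minimisers for $g\in W^{1+\alpha,q}(\Omega)$. For pointwise minimisers he assumed in addition \eqref{H4}, a $C^{1,\alpha}$-boundary and $g\in W^{1+\max(\alpha,1/q),q}(\Omega)$. Irving and Koch \cite{IK} treated Neumann data and improved the differentiability of relaxed minimisers. They record two questions as open: whether the Lavrentiev phenomenon can be excluded under \eqref{H1}--\eqref{H3} alone, and whether $W^{1,q}$-regularity holds, even locally, at $q=\frac{(n+\alpha)p}n$. The borderline case is known for double phase functionals \cite{BCM}, and a limit case for weakly differentiable coefficients is studied in \cite{EMMP}.

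Our main theorem answers both questions. It also allows rougher boundary data. Put $S_r=\{x\in\R^n:\dist(x,\partial\Omega)\le r\}$. We require that $g$ is the restriction of a map on $\R^n$ with
\begin{equation}\label{G}
\|g\|_*^q:=\|g\|^q_{W^{1,q}(\R^n)}+\sup_{r>0}r^{-\alpha}\int_{S_r}|Dg|^q\dd x<\infty.\tag{G}
\end{equation}
This holds for $g\in W^{1+\alpha,q}(\Omega)$. It also holds for Lipschitz $g$ and, if $\alpha<1$, for $g\in W^{1+\alpha/q,q}(\Omega)$; see Lemma \ref{lem:data}. We write $V(z)=(\mu^2+|z|^2)^{\frac{p-2}4}z$. For $W\in L^2(\Omega)$, extended by zero, we denote the $B^{\alpha/2,2}_\infty(\R^n)$-seminorm by
\[
[W]^2=\sup_{h\ne0}|h|^{-\alpha}\int_{\R^n}|W(x+h)-W(x)|^2\dd x.
\]

\begin{theorem}\label{thm:main}
Assume \eqref{H1}--\eqref{H3} with $1<p\le q\le\frac{(n+\alpha)p}n$. Let $g$ satisfy \eqref{G}, let $f\in L^{q'}(\Omega)$, and set $K=1+\|g\|_*^q+\|f\|_{L^{q'}(\Omega)}^{p'}$. Then the pointwise minimiser $u$ belongs to $W^{1,q}(\Omega)$ and is the only relaxed minimiser. Moreover,
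\begin{equation}\label{eq:main}
\|u\|^q_{W^{1,q}(\Omega)}+\|Du\|^p_{L^{\frac{np}{n-\alpha},\infty}(\Omega)}+[V(Du)]^2\le
\begin{cases}CK^\kappa&\text{if }q<\frac{(n+\alpha)p}n,\\[2pt] e^{CK}&\text{if }q=\frac{(n+\alpha)p}n,\end{cases}
\end{equation}
where $\kappa=1+\frac{\alpha(q-p)}{(n+\alpha)p-nq}$ and $C=C(n,m,p,q,\alpha,\mu,\nu,\Lambda,\Omega)$.
\end{theorem}

The bound on $q$ is usually called sharp because of the examples in \cite{Zhikov,ELM,BDS}. These are scalar, and they require $q>q_1$, where
\[
q_1=p+\alpha\max\Big\{1,\frac{p-1}{n-1}\Big\}.
\]
Since $q_1>\frac{(n+\alpha)p}n$ unless $p=n$, they leave an interval of exponents undecided for every $p\ne n$. Our second theorem shows that for systems Theorem \ref{thm:main} is optimal for all $p$. It also shows that the polynomial estimate must fail at the borderline.

\begin{theorem}\label{thm:sharp}
Let $n,m\ge2$, $p>1$, $0<\alpha\le1$ and $q\ge\frac{(n+\alpha)p}n$. Let $\Omega=B_1(0)$ and $f=0$. There are an integrand $F$, of class $C^1$ in $z$ and satisfying \eqref{H1}--\eqref{H3} with $\mu=1$, and a map $g\in C_c^\infty(\R^n,\R^m)$ such that the following holds for the boundary datum $\tau g$ and all large $\tau$.
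\begin{enumerate}
\item If $q>\frac{(n+\alpha)p}n$, the Lavrentiev phenomenon occurs. Neither the pointwise minimiser nor any relaxed minimiser belongs to $W^{1,q}(\Omega)$.
\item If $q=\frac{(n+\alpha)p}n$, the minimiser satisfies $\|Du\|_{L^q(\Omega)}\ge\exp\big(c\tau^{\frac\alpha{n+\alpha}}\big)$, with $c>0$ independent of $\tau$.
\end{enumerate}
\end{theorem}

Scalar minimisers do better. Boundedness or H\"older continuity of a minimiser is known to widen the range for interior regularity \cite{CKP,BCM,DM20,DM21}. For $p>n$, H\"ast\"o and Ok \cite{HO} recently identified $\frac{p-n}{p-1}$ as the relevant H\"older exponent, and deduced interior regularity for double phase functionals when $q<q_1$. We prove a global result for general integrands.

\begin{theorem}\label{thm:scalar}
Let $m=1$ and assume \eqref{H1}--\eqref{H3} with $1<p\le q<q_1$. Let $g\in W^{1,\infty}(\Omega)$ and $f\in L^\infty(\Omega)$. Then the pointwise minimiser $u$ belongs to $W^{1,q}(\Omega)$, satisfies $[V(Du)]<\infty$, and is the only relaxed minimiser.
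\end{theorem}

The conclusion fails for $q>q_1$; see Remark \ref{rem:sharp}. We do not know whether it holds for $q=q_1$ when $p\ne n$. This is the only choice of $(n,m,p,q,\alpha)$ for which we leave $W^{1,q}$-regularity undecided. For the Lavrentiev gap our answer is complete.

\begin{proposition}\label{prop:gap}
Assume \eqref{H1}--\eqref{H3}, and let $g\in W^{1,q}(\Omega)$. Suppose that $q\le\frac{(n+\alpha)p}n$, or that $m=1$ and $q\le q_1$. Then for every $u\in W^{1,p}_g(\Omega)$ there are $u_j\in g+C_c^\infty(\Omega)$ with $u_j\to u$ in $W^{1,p}(\Omega)$ and
\[
\int_\Omega F(x,Du_j)\dd x\to\int_\Omega F(x,Du)\dd x.
\]
\end{proposition}

Both ranges are optimal, by Theorem \ref{thm:sharp} and Remark \ref{rem:sharp}. Earlier results of this kind assume \eqref{H4} \cite{Koch,Koch22}, or a balance condition involving the convex envelope of $\inf_{y\in B}F(y,\cdot)$ \cite{KRS,BBCLM}. For isotropic doubling integrands the scalar range $q\le q_1$ is due to \cite{BGS} when $p\le n$ and to \cite{HO} when $p>n$.

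Let us comment on the proofs. As in \cite{Koch}, we add $\e|z|^q$ to the integrand and use Savar\'e's translation argument \cite{Savare}. We translate $u$ rather than $u-g$ and repair the boundary values in a thin layer, which is why \eqref{G} suffices. At the borderline the resulting inequality is critical: it can be closed only on sets where $Du$ has small $L^p$-norm. We obtain this smallness by lowering $\e$ from $1$ in a bounded number of steps, each of which changes the minimal energy very little. Condition \eqref{H4} is replaced by an elementary fact about convex functions, Lemma \ref{lem:support}, in the spirit of H\"ast\"o's theorem on convex minorants \cite{Hasto}. The counterexample combines Zhikov's separating field argument \cite{Zhikov}, as presented in \cite{BDS}, with a homogeneous singular map of the kind used by De Giorgi \cite{DG}.

Section \ref{sec:prelim} contains background material. In Section \ref{sec:reg} we prove Theorem \ref{thm:main}, assuming Proposition \ref{prop:gap}. The first case of that proposition is proved in Section \ref{sec:gap}, independently of Section \ref{sec:reg}. Section \ref{sec:scalar} treats the scalar case and Section \ref{sec:examples} the counterexamples.

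\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
We write $v_h(x)=v(x+h)$, and $z\cdot w$ for the Euclidean inner product of vectors or matrices. The target space is omitted from function spaces. Unless stated otherwise, $c$, $C$ and the constants implicit in $\lesssim$ and $\approx$ depend only on $n,m,p,q,\alpha,\mu,\nu,\Lambda$ and $\Omega$.

With $\Phi(z)=(\mu^2+|z|^2)^{p/2}$, we have the standard equivalences
\begin{equation}\label{eq:V}
\begin{aligned}
|V(z)-V(w)|^2&\approx(\mu^2+|z|^2+|w|^2)^{\frac{p-2}2}|z-w|^2\\
&\approx\Phi(z)-\Phi(w)-\Phi'(w)\cdot(z-w)\approx\Phi(z)+\Phi(w)-2\Phi\big(\tfrac{z+w}2\big).
\end{aligned}
\end{equation}
In particular $1+|V(z)|^2\approx1+|z|^p$, and
\begin{equation}\label{eq:Vfar}
|V(z)-V(w)|^2\approx|z-w|^p\qquad\text{if }|z|\ge1\text{ and }|z-w|\ge\tfrac14|z|.
\end{equation}
A convex function which is bounded on a ball is Lipschitz on the concentric ball of half the radius. Hence \eqref{H1} and \eqref{H2} give
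\begin{equation}\label{eq:F}
F(x,z)\ge c|z|^p-C,\qquad|F(x,z)-F(x,w)|\lesssim(1+|z|+|w|)^{q-1}|z-w|.
\end{equation}
Suppose $u$ minimises $\F$ in a convex class containing $w$. Then $\F(u)\le\F(\frac{u+w}2)$, so \eqref{H1} and \eqref{eq:V} yield
\begin{equation}\label{eq:convex}
\F(w)-\F(u)\ge\F(w)+\F(u)-2\F\big(\tfrac{u+w}2\big)\gtrsim\int_\Omega|V(Dw)-V(Du)|^2\dd x.
\end{equation}

\subsection{Lipschitz domains and boundary data}
We refer to \cite[Chapter 1]{Grisvard} for the following facts. A map belongs to $W^{1,t}_0(\Omega)$ if and only if its extension by zero belongs to $W^{1,t}(\R^n)$; we always use this extension. Thus $W^{1,p}_g(\Omega)\cap W^{1,q}(\Omega)=W^{1,q}_g(\Omega)$ for $g\in W^{1,q}(\Omega)$. Also $|S_r|\lesssim r$ for $r\le1$.

By the uniform cone property there are $\rho\in(0,1]$ and $\theta\in(0,\frac\pi4)$ such that every $x_0\in\R^n$ has a unit vector $e$ with the following property. If $y\in B_{3\rho}(x_0)\setminus\Omega$, $|k|\le2\rho$ and $k\cdot e\ge|k|\cos2\theta$, then $y+k\notin\Omega$. Set
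\[
\mathcal C(x_0)=\{h:|h|\le\rho,\ h\cdot e\ge|h|\cos\theta\}.
\]
Taking for $y$ a point of $\R^n\setminus\Omega$ nearest to $x$, and $k=h+x-y$, we obtain
\begin{equation}\label{eq:cone}
x\in B_{2\rho}(x_0),\quad h\in\mathcal C(x_0),\quad\dist(x,\R^n\setminus\Omega)\le|h|\sin\theta\quad\Longrightarrow\quad x+h\notin\Omega.
\end{equation}

\begin{lemma}\label{lem:data}
Let $g$ belong to $W^{1,\infty}(\Omega)$, to $W^{1+\alpha,q}(\Omega)$ or, if $\alpha<1$, to $W^{1+\alpha/q,q}(\Omega)$. Then $g$ has an extension for which $\|g\|_*$ is bounded by a constant times the corresponding norm.
\end{lemma}
\begin{proof}
Extend $g$ to a compactly supported map of the same class on $\R^n$. Only small $r$ matter in \eqref{G}. The Lipschitz case follows from $|S_r|\lesssim r$.

If $\alpha<1$, put $s=\alpha/q<1/q$ and note that $W^{\alpha,q}\subset W^{s,q}$. We apply Hardy's inequality $\|\dist(\cdot,\partial\Omega)^{-s}H\|_{L^q}\lesssim\|H\|_{W^{s,q}}$, valid in Lipschitz domains for $0<s<1/q$ \cite[Sections 1.4.2 and 1.4.4]{Grisvard}, to $H=Dg$ on both sides of $\partial\Omega$.

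If $\alpha=1$, the one-dimensional embedding $W^{1,q}\subset L^\infty$ on segments transversal to $\partial\Omega$ gives $\int_{S_r}|Dg|^q\dd x\lesssim r\|Dg\|^q_{W^{1,q}(\R^n)}$.
\end{proof}

\subsection{An interpolation inequality}
The next lemma is a form of the Besov embedding theorem. We include the proof because the limiting exponent matters.

\begin{lemma}\label{lem:interp}
Let $Z\in L^p(\Omega)$ and $1+[V(Z)]^2\le Y<\infty$. Then
\begin{equation}\label{eq:weak}
|\{|Z|^p>t\}|\lesssim(Y/t)^{\frac n{n-\alpha}}\qquad\text{for all }t>0.
\end{equation}
If $b:=\frac{n(q-p)}{\alpha p}\le1$, that is, if $q\le\frac{(n+\alpha)p}n$, then for every measurable $E\subset\Omega$,
\begin{equation}\label{eq:interp}
\int_E|Z|^q\dd x\lesssim Y^b\Big(\int_E|Z|^p\dd x\Big)^{\frac qp-b}.
\end{equation}
\end{lemma}
\begin{proof}
Let $W=V(Z)$, extended by zero, and let $W^r(x)$ be its mean over $B_r(x)$. Jensen's inequality gives
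\[
\|W-W^r\|^2_{L^2(\R^n)}\le Yr^\alpha,\qquad\|W^r-W^{2r}\|^2_{L^\infty(\R^n)}\lesssim Yr^{\alpha-n}.
\]
Since $\alpha<n$ and $W^r\to0$ uniformly as $r\to\infty$, summing the second bound yields $\|W^r\|^2_{L^\infty}\le CYr^{\alpha-n}$. Choose $r$ so that this bound equals $t/4$. By Chebyshev's inequality,
\[
|\{|W|^2>t\}|\le4t^{-1}Yr^\alpha\lesssim(Y/t)^{\frac n{n-\alpha}}.
\]
This implies \eqref{eq:weak}, because $|Z|^p\lesssim1+|W|^2$, $Y\ge1$ and $\Omega$ is bounded.

Put $a=\frac n{n-\alpha}>\frac qp$ and $I=\int_E|Z|^p\dd x$, which we may assume positive. Splitting at the level $|Z|^p=M$ and using \eqref{eq:weak}, we get
\[
\int_E|Z|^q\dd x\lesssim M^{\frac qp-1}I+Y^aM^{\frac qp-a}.
\]
The choice $M^{a-1}=Y^a/I$ gives \eqref{eq:interp}.
\end{proof}

\subsection{The regularised functional}\label{sec:regularised}
Let $g$ satisfy \eqref{G}. Assume either that $q\le\frac{(n+\alpha)p}n$ and $f\in L^{q'}(\Omega)$, or that $f\in L^\infty(\Omega)$. In the second case we use $\|f\|_{L^\infty}$ in the definition of $K$. In the first case $W^{1,p}_0(\Omega)\subset L^q(\Omega)$. So in both cases
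\begin{equation}\label{eq:f}
\|f\|_{L^{q'}(\Omega)}^{q'}\lesssim K,\qquad\Big|\int_\Omega f\cdot v\dd x\Big|\lesssim K^{\frac1{p'}}\|Dv\|_{L^p(\Omega)}\quad\text{for }v\in W^{1,p}_0(\Omega).
\end{equation}
The direct method and strict convexity give a unique pointwise minimiser of $\F$. For $\e>0$ they also give a unique minimiser $u_\e\in W^{1,q}_g(\Omega)$ of
\[
\F_\e(v)=\F(v)+\e\int_\Omega|Dv|^q\dd x.
\]
For $\e\le1$ the integrand $F+\e|z|^q$ satisfies \eqref{H1}--\eqref{H3} with $\Lambda+1$ in place of $\Lambda$. We write
\[
\E(\e)=\F_\e(u_\e),\qquad X(\e)=\int_\Omega|Du_\e|^q\dd x.
\]

\begin{lemma}\label{lem:energy}
The function $\E$ is continuous and non-decreasing. For $0<\e'<\e\le1$,
\begin{gather}
|\E(\e)|+\|Du_\e\|^p_{L^p(\Omega)}+\e X(\e)\lesssim K,\label{eq:energy}\\
\int_\Omega|V(Du_\e)-V(Du_{\e'})|^2\dd x\lesssim\E(\e)-\E(\e').\label{eq:stable}
\end{gather}
\end{lemma}
\begin{proof}
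Comparison with $g$ shows that $\E(\e)\le CK$. By \eqref{eq:F}, \eqref{eq:f} and Young's inequality, $\E(\e)\ge c\|Du_\e\|_{L^p}^p+\e X(\e)-CK$. This proves \eqref{eq:energy}. As an infimum of non-decreasing affine functions, $\E$ is non-decreasing and concave on $(0,\infty)$, hence continuous. By \eqref{eq:convex} for $\F_{\e'}$, the left side of \eqref{eq:stable} is at most a constant times $\F_{\e'}(u_\e)-\E(\e')\le\E(\e)-\E(\e')$.
\end{proof}

\section{Regularity of minimisers}\label{sec:reg}
Theorem \ref{thm:main} rests on two a-priori estimates. The first will also be used in the scalar case.

\begin{lemma}\label{lem:translation}
Let the data be as in Section \ref{sec:regularised}. If $u\in W^{1,q}_g(\Omega)$ minimises $\F$ in $W^{1,q}_g(\Omega)$, then
\[
[V(Du)]^2\lesssim K+\int_\Omega|Du|^q\dd x.
\]
In particular, $[V(Du_\e)]^2\lesssim K+X(\e)$ for $0<\e\le1$.
\end{lemma}

\begin{lemma}\label{lem:apriori}
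Under the assumptions of Theorem \ref{thm:main}, $\sup_{0<\e\le1}X(\e)$ is bounded by the right side of \eqref{eq:main}.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:apriori}, $u_\e\rightharpoonup\bar u$ in $W^{1,q}(\Omega)$ along a sequence $\e\to0$. For every $w\in W^{1,q}_g(\Omega)$, lower semicontinuity gives
\[
\F(\bar u)\le\liminf_{\e\to0}\F_\e(u_\e)\le\lim_{\e\to0}\F_\e(w)=\F(w).
\]
By Proposition \ref{prop:gap} and \eqref{eq:f}, the inequality $\F(\bar u)\le\F(w)$ extends to $w\in W^{1,p}_g(\Omega)$. Hence $\bar u=u$. The same proposition and weak lower semicontinuity show that $\overline\F=\F$, so $u$ is the only relaxed minimiser. The bound for $\|u\|_{W^{1,q}}$ follows from Lemma \ref{lem:apriori} and Poincar\'e's inequality. The other two terms in \eqref{eq:main} are controlled by Lemma \ref{lem:translation} and \eqref{eq:weak}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:translation}]
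Extend $u$ by $g$ to $\R^n$. Let $W=V(Du)$ in $\Omega$ and $W=0$ elsewhere, and put $Y=K+\int_\Omega|Du|^q\dd x$. Fix $x_0\in\R^n$ and $h\in\mathcal C(x_0)\setminus\{0\}$, and write $B_r=B_r(x_0)$. We first prove
\begin{equation}\label{eq:local}
\int_{B_\rho}|W_h-W|^2\dd x\lesssim|h|^\alpha Y.
\end{equation}

\emph{Step 1: the competitor.} Define
\[
\chi(x)=\Big(1-\frac{\dist(x,\R^n\setminus\Omega)}{|h|\sin\theta}\Big)_+,\qquad\tilde u=u_h-\chi\,(g_h-g).
\]
Split $B_{2\rho}\cap\Omega$ into the set $A$ where $x+h\in\Omega$ and the set $N$ where $x+h\notin\Omega$. By \eqref{eq:cone}, $\tilde u=g=u$ on $B_{2\rho}\setminus\Omega$, while $\chi=0$ and $\tilde u=u_h$ on the open set $A$.

Almost everywhere on $N$ we have $Du_h=Dg_h$, and therefore
\[
|D\tilde u|\lesssim|Dg_h|+|Dg|+|h|^{-1}|g_h-g|.
\]
For $x\in N$ the segment $[x,x+h]$ meets $\partial\Omega$, so it lies in $S_{|h|}$. Hence \eqref{G} gives
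\begin{equation}\label{eq:layer}
\int_N1+|D\tilde u|^q\dd x\lesssim|S_{|h|}|+\int_{S_{|h|}}|Dg|^q\dd x\lesssim|h|^\alpha K.
\end{equation}
In particular $\int_{B_{2\rho}\cap\Omega}|D\tilde u|^q\dd x\lesssim Y$. We also have $\|\tilde u-u\|_{L^q(\R^n)}\lesssim|h|Y^{1/q}$.

Take $\phi\in C_c^\infty(B_{2\rho})$ with $0\le\phi\le1$, $\phi=1$ on $B_\rho$ and $|D\phi|\lesssim1$. Then $w=u+\phi(\tilde u-u)$ equals $g$ outside $\Omega$, so $w\in W^{1,q}_g(\Omega)$.

\emph{Step 2: its energy.} We have $Dw=(1-\phi)Du+\phi D\tilde u+(\tilde u-u)\otimes D\phi$. We remove the last term by \eqref{eq:F} and H\"older's inequality, and then use convexity. Since also $\int_\Omega|f||\tilde u-u|\dd x\lesssim|h|Y$, this gives
\[
\F(w)-\F(u)\le\int_\Omega\phi\,\big(F(x,D\tilde u)-F(x,Du)\big)\dd x+C|h|Y.
\]
By \eqref{eq:layer}, \eqref{H2} and \eqref{H3},
\begin{align*}
\int_\Omega\phi F(x,D\tilde u)\dd x&\le\int_A\phi(x)F\big(x+h,Du(x+h)\big)\dd x+C|h|^\alpha Y\\
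&=\int_\Omega\phi(y-h)F\big(y,Du(y)\big)\dd y+C|h|^\alpha Y.
\end{align*}
For the equality, note that if $y\in\Omega$ and $y-h\in B_{2\rho}$, then $y-h\in A$ by \eqref{eq:cone}. As $|\phi(y-h)-\phi(y)|\lesssim|h|$, we conclude that $\F(w)-\F(u)\lesssim|h|^\alpha Y$. Now \eqref{eq:convex} yields
\[
\int_{B_\rho\cap\Omega}|V(D\tilde u)-W|^2\dd x\lesssim|h|^\alpha Y.
\]
On $A$ we have $V(D\tilde u)=W_h$. On $N$ we have $W_h=0$, and $\int_N|V(D\tilde u)|^2\dd x\lesssim|h|^\alpha K$ by \eqref{eq:layer}. On $B_\rho\setminus\Omega$ both $W$ and $W_h$ vanish. This proves \eqref{eq:local}.

\emph{Step 3: arbitrary translations.} There is $h_0\in(0,\rho/4)$, depending only on $\rho$ and $\theta$, such that every $h$ with $|h|\le h_0$ can be written as $h=h_1-h_2$ with $h_j\in\mathcal C(x_0)$ and $|h_j|\le C|h|\le\rho/2$. With $y=x-h_2$,
\[
W(x+h)-W(x)=(W_{h_1}-W)(y)-(W_{h_2}-W)(y).
\]
So \eqref{eq:local} holds on $B_{\rho/2}(x_0)$ for all $|h|\le h_0$. Finitely many such balls cover the $h_0$-neighbourhood of $\Omega$, outside which $W_h-W=0$. For $|h|>h_0$ we use $\|W\|^2_{L^2}\lesssim Y$.
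\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:apriori}]
Lemmas \ref{lem:translation} and \ref{lem:interp} give, for $0<\e\le1$ and measurable $E\subset\Omega$,
\begin{equation}\label{eq:key}
\int_E|Du_\e|^q\dd x\lesssim\big(K+X(\e)\big)^b\Big(\int_E|Du_\e|^p\dd x\Big)^{\frac qp-b}.
\end{equation}
If $q<\frac{(n+\alpha)p}n$, then $b<1$. Take $E=\Omega$ and use \eqref{eq:energy}. Either $X(\e)\le K$, or $X(\e)^{1-b}\lesssim K^{q/p-b}$. Since $\frac{q/p-b}{1-b}=\kappa\ge1$, this is the claim.

Now let $q=\frac{(n+\alpha)p}n$, so that $b=1$ and $\frac qp-b=\frac\alpha n$. Suppose that $0<\e'<\e\le1$ and $\E(\e)-\E(\e')\le\delta$. Consider
\[
E=\{x\in\Omega:|Du_{\e'}|>2|Du_\e|+1\}.
\]
By \eqref{eq:Vfar} and \eqref{eq:stable}, $\int_E|Du_{\e'}|^p\dd x\lesssim\delta$. We apply \eqref{eq:key} to $u_{\e'}$ on $E$, and use the definition of $E$ on its complement. This gives
\[
X(\e')\le C\big(1+X(\e)\big)+C\delta^{\frac\alpha n}\big(K+X(\e')\big).
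\]
Fix $\delta$ so that $C\delta^{\alpha/n}=\frac12$; it does not depend on $K$, $\e$ or $\e'$. Since $X(\e')<\infty$, we may absorb the last term. Thus, for some $C_1>1$,
\begin{equation}\label{eq:step}
\E(\e)-\E(\e')\le\delta\quad\Longrightarrow\quad K+X(\e')\le C_1\big(K+X(\e)\big).
\end{equation}

Let $\e\in(0,1)$. By Lemma \ref{lem:energy}, $\E$ is continuous and monotone, and $\E(1)-\E(\e)\lesssim K$. So there are $1=\e_0>\e_1>\dots>\e_J=\e$ with $\E(\e_{j-1})-\E(\e_j)\le\delta$ and $J\lesssim K$. Moreover $X(1)\lesssim K$ by \eqref{eq:energy}. Iterating \eqref{eq:step} gives $X(\e)\le C_1^J(K+X(1))\le e^{CK}$.
\end{proof}

\section{Regularisation and the Lavrentiev gap}\label{sec:gap}
\subsection{Technical lemmas}
Our substitute for \eqref{H4} says that a supporting plane of the integrand at $x$ almost supports the integrand at $y$. The point is that the error grows only linearly in $w$.

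\begin{lemma}\label{lem:support}
Let $H(x,z)$ be convex in $z$ and satisfy \eqref{H3}. Let $\xi$ be a subgradient of $H(x,\cdot)$ at $z$. Then for all $y\in\Omega$ and $w\in\R^{m\times n}$,
\[
H(y,w)\ge H(x,z)+\xi\cdot(w-z)-C|x-y|^\alpha(1+|z|)^{q-1}(1+|z|+|w|).
\]
\end{lemma}
\begin{proof}
Put $R=1+|z|$ and
\[
\delta=\sup_{|w-z|\le R}|H(x,w)-H(y,w)|\lesssim|x-y|^\alpha R^q.
\]
The function $k(w)=H(y,w)-H(x,z)-\xi\cdot(w-z)$ is convex. It satisfies $k(z)\le\delta$, and $k(w)\ge-\delta$ if $|w-z|\le R$. If $|w-z|>R$, let $t=R/|w-z|$. Then
\[
-\delta\le k\big(z+t(w-z)\big)\le\delta+tk(w),
\]
so $k(w)\ge-2\delta|w-z|/R$. The claim follows in both cases.
\end{proof}

\begin{lemma}\label{lem:approx}
Assume \eqref{H1}--\eqref{H3}. Let $g\in C_c^\infty(\R^n)$, and let $v\in W^{1,p}_0(\Omega)\cap L^q(\Omega)$ satisfy $\int_\Omega F(x,Dg+Dv)\dd x<\infty$. Suppose there is $s\ge0$ with $s(q-p)\le\alpha$ such that, for every $\eta\in C_c^\infty(\R^n)$,
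\begin{equation}\label{eq:means}
\sup_{x\in\R^n}\Big|\int_{\R^n}Dv(x+rh)\eta(h)\dd h\Big|\le C(v,\eta)\,r^{-s}\qquad\text{for }0<r\le1.
\end{equation}
Then there are $v_j\in W^{1,q}_0(\Omega)$ with $v_j\to v$ in $W^{1,p}(\Omega)$ and
\[
\limsup_{j\to\infty}\int_\Omega F(x,Dg+Dv_j)\dd x\le\int_\Omega F(x,Dg+Dv)\dd x.
\]
\end{lemma}
\begin{proof}
Here constants may depend on $g$ and $v$. By \eqref{eq:F}, the integrand $H(x,z)=F(x,Dg(x)+z)$ is bounded below and satisfies \eqref{H2} and \eqref{H3}.

Cover $\overline\Omega$ by finitely many balls $B_\rho(x_i)$. Take non-negative $\psi_i\in C_c^\infty(B_\rho(x_i))$ with $\sum_i\psi_i=1$ on $\overline\Omega$, and smooth probability densities $\eta_i$ supported in $\mathcal C(x_i)$. For $0<r\le1$ set
\[
v_{i,r}(x)=\int v(x+rh)\eta_i(h)\dd h,\qquad v^r=\sum_i\psi_iv_{i,r}.
\]
The map $v^r$ is smooth, and it vanishes outside $\Omega$ by \eqref{eq:cone}. So $v^r\in W^{1,q}_0(\Omega)$. As $r\to0$ we have $v^r\to v$ in $W^{1,p}(\Omega)$, and
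\[
Dv^r=\sum_i\psi_iDv_{i,r}+R_r,\qquad R_r=\sum_i(v_{i,r}-v)\otimes D\psi_i\to0\quad\text{in }L^q(\Omega).
\]

Fix $x\in\Omega$ and let $z=Dv_{i,r}(x)$. We apply Lemma \ref{lem:support} with $w=Dv(x+rh)$. If $x+rh\in\Omega$ we take $y=x+rh$. For almost every other $h$ we have $w=0$, and we take $y=x$. On integrating against $\eta_i$, the term $\xi\cdot(w-z)$ disappears. By \eqref{eq:means}, $r^\alpha(1+|z|)^{q-p}\le C$. Hence, by Jensen's inequality, the integrated error is at most
\[
C(1+|z|)^{p-1}\int\big(1+|Dv(x+rh)|\big)\eta_i(h)\dd h\le C\int\big(1+|Dv(x+rh)|\big)^p\eta_i(h)\dd h.
\]
With $G=1_\Omega|H(\cdot,Dv)|+C(1+|Dv|)^p\in L^1_{\rm loc}(\R^n)$, we obtain
\[
-C\le H\big(x,Dv_{i,r}(x)\big)\le\int G(x+rh)\eta_i(h)\dd h.
\]
The right side converges in $L^1(\Omega)$, and $Dv_{i,r}\to Dv$ in measure. By Vitali's theorem, $H(\cdot,Dv_{i,r})\to H(\cdot,Dv)$ in $L^1(\Omega)$.

For $0<t<1$, convexity gives
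\[
H(x,tDv^r)\le t\sum_i\psi_iH(x,Dv_{i,r})+(1-t)H\Big(x,\frac t{1-t}R_r\Big).
\]
Using \eqref{H2} for the last term, we find
\[
\limsup_{r\to0}\int_\Omega H(x,tDv^r)\dd x\le t\int_\Omega H(x,Dv)\dd x+(1-t)\int_\Omega H(x,0)\dd x.
\]
Let $t\to1$ and choose a diagonal sequence.
\end{proof}

By convex duality, it is enough to consider smooth data and to compare infima.

\begin{lemma}\label{lem:duality}
Assume \eqref{H1}--\eqref{H3}. Suppose that the Lavrentiev phenomenon does not occur for any $g\in C_c^\infty(\R^n)$ and $f\in C_c^\infty(\Omega)$. Then the conclusion of Proposition \ref{prop:gap} holds for every $g\in W^{1,q}(\Omega)$.
\end{lemma}
\begin{proof}
For $t\in\{p,q\}$, $g\in W^{1,q}(\Omega)$ and $\ell\in W^{-1,p'}(\Omega)$, let
\[
M_t(g,\ell)=\inf_{v\in W^{1,t}_0(\Omega)}\Big(\int_\Omega F(x,Dg+Dv)\dd x-\langle\ell,v\rangle\Big).
\]
By \eqref{H2} and \eqref{eq:F}, $M_t$ is bounded on bounded sets. It is convex in $g$ and concave in $\ell$, hence continuous in each variable. By hypothesis $M_p=M_q$ for smooth data. By density, first in $g$ and then in $\ell$, $M_p=M_q$ everywhere.

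Fix $g$, and let $I(v)=\int_\Omega F(x,Dg+Dv)\dd x$ on $W^{1,p}_0(\Omega)$. Let $J=I$ on $W^{1,q}_0(\Omega)$ and $J=\infty$ elsewhere. Both functionals are proper, convex and bounded below, and $I$ is lower semicontinuous. Their Fenchel conjugates are $-M_p(g,\cdot)$ and $-M_q(g,\cdot)$, which agree. By the Fenchel--Moreau theorem, $I=J^{**}$ is the lower semicontinuous envelope of $J$ in the norm topology.

Thus each $v\in W^{1,p}_0(\Omega)$ is a strong limit of maps $v_j\in W^{1,q}_0(\Omega)$ with $I(v_j)\to I(v)$. Since $I$ is continuous on $W^{1,q}_0(\Omega)$, we may take $v_j\in C_c^\infty(\Omega)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:gap}: the first case}
\begin{proof}
Let $q\le\frac{(n+\alpha)p}n$. Every $v\in W^{1,p}_0(\Omega)$ lies in $L^q(\Omega)$ by Sobolev embedding. By H\"older's inequality it satisfies \eqref{eq:means} with $s=n/p$, and $s(q-p)\le\alpha$. So Lemma \ref{lem:approx} excludes the Lavrentiev phenomenon for smooth data, and Lemma \ref{lem:duality} concludes the proof.
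\end{proof}

\section{The scalar case}\label{sec:scalar}
In this section $m=1$, $g\in W^{1,\infty}(\Omega)$ and $f\in L^\infty(\Omega)$. Constants may depend on the norms of $g$ and $f$. We set
\[
\gamma=\max\Big\{0,\frac{p-n}{p-1}\Big\},\qquad\text{so that}\qquad q_1=p+\frac\alpha{1-\gamma}.
\]
For $p\le n$ the next lemma is the classical $L^\infty$-bound. For $p>n$ it is a global counterpart of the interior H\"older continuity obtained in \cite{HO}.

\begin{lemma}\label{lem:holder}
Assume \eqref{H1}--\eqref{H3}. Let $u$ be the pointwise minimiser of $\F$, or let $u=u_\e$ with $0<\e\le1$. Then $v=u-g$, extended by zero, satisfies
\[
|v(x)-v(y)|\le C|x-y|^\gamma\qquad\text{for almost all }x,y\in\R^n,
\]
with $C$ independent of $\e$. In particular, $v$ is bounded and satisfies \eqref{eq:means} with $s=1-\gamma$, uniformly in $\e$.
\end{lemma}
\begin{proof}
Since $u_\e$ is the pointwise minimiser for $F+\e|z|^q$, it suffices to treat $\F$. By symmetry it suffices to estimate $v_+$.

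Let $\psi\ge0$ be $1$-Lipschitz and let $0<k\le\infty$. Put
\[
\varphi=\min\{(v-\psi)_+,k\}\in W^{1,p}_0(\Omega),\qquad A=\{x\in\Omega:0<v-\psi<k\}.
\]
The gradient of $u-\varphi$ is $Dg+D\psi$ on $A$ and $Du$ almost everywhere else. Minimality gives
\[
\int_AF(x,Du)\dd x\le\int_AF(x,Dg+D\psi)\dd x+\int_\Omega f\varphi\dd x.
\]
By \eqref{H2} and \eqref{eq:F}, this implies
\begin{equation}\label{eq:level}
\int_\Omega|D\varphi|^p\dd x\lesssim|A|+\int_\Omega\varphi\dd x.
\end{equation}

Suppose $p\le n$. Take $\psi\equiv t\ge0$ and $k=\infty$. We have $\int\varphi\lesssim\int_A|D\varphi|$, so Young's inequality turns \eqref{eq:level} into $\int|D\varphi|^p\lesssim|A|$. By the Sobolev and H\"older inequalities,
\[
y(t):=\int_\Omega(v-t)_+\dd x\lesssim|A|^{\frac1n}\int_A|D\varphi|\dd x\lesssim|A|^{1+\frac1n}.
\]
In particular $y(0)\le C$. Since $y'(t)=-|A|$ almost everywhere, $(y^{1/(n+1)})'\le-c$ as long as $y>0$. Hence $v_+\le C$.

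Suppose $p>n$, so that $v$ is continuous. Fix $x_0\in\R^n$ and $0<r\le1$. Let $a$ and $a+k$ be the minimum and maximum of $v_+$ on $\overline{B_r(x_0)}$. We claim that $k\lesssim r^\gamma$, and we may assume $k>2r$. For $L\in[0,1]$ take $\psi=a+L|x-x_0|$, and call the resulting set $A_L$. For fixed $x\ne x_0$, the parameters $L$ with $x\in A_L$ form an interval of length at most $k/|x-x_0|$. As $n\ge2$,
\[
\int_0^1|A_L|\dd L\le\int_\Omega\frac k{|x-x_0|}\dd x\lesssim k.
\]
Choose $L$ with $|A_L|\lesssim k$. Then \eqref{eq:level} gives $\int|D\varphi|^p\lesssim k$. Now $\varphi=0$ at a minimum point of $v_+$ in $\overline{B_r(x_0)}$, and $\varphi\ge k-r\ge k/2$ at a maximum point. Morrey's inequality yields $k\lesssim r^{1-n/p}k^{1/p}$, which is the claim. Since $v$ vanishes outside $\Omega$, it follows that $v_+$ is bounded, and the estimate extends to all distances.

Finally, \eqref{eq:means} follows from
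\[
\int Dv(x+rh)\eta(h)\dd h=-\frac1r\int\big(v(x+rh)-v(x)\big)D\eta(h)\dd h.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gap}: the second case]
Let $q\le q_1$, let $f$ and $g$ be smooth, and let $u$ be the pointwise minimiser. Since $(1-\gamma)(q-p)\le\alpha$, Lemma \ref{lem:holder} shows that $v=u-g$ satisfies the hypotheses of Lemma \ref{lem:approx}. So the Lavrentiev phenomenon does not occur, and Lemma \ref{lem:duality} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scalar}]
It suffices to bound $X(\e)$ uniformly. We can then pass to the limit exactly as in the proof of Theorem \ref{thm:main}.

Let $Z=Du_\e$ in $\Omega$ and $Z=0$ elsewhere, and put $W=V(Z)$. Fix a smooth probability density $\eta$ supported in $B_1(0)$. By Lemma \ref{lem:holder} and the boundedness of $Dg$, there is $C_0\ge1$ with
\[
\Big|\int Z(x+rh)\eta(h)\dd h\Big|\le C_0r^{\gamma-1}\qquad\text{for }x\in\R^n,\ 0<r\le1.
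\]
Given $\lambda\ge2C_0$, define $r$ by $\lambda=2C_0r^{\gamma-1}$. Suppose $|Z(x)|>\lambda$, and put
\[
t(h)=\frac{|Z(x+rh)-Z(x)|}{|Z(x)|}.
\]
Then $\int t\eta\dd h\ge\frac12$, so $\int_{\{t\ge1/4\}}t\eta\dd h\ge\frac14$. By \eqref{eq:Vfar},
\[
|Z(x)|^p\lesssim\int_{\{t\ge1/4\}}|Z(x)|^pt^p\eta\dd h\lesssim\int|W(x+rh)-W(x)|^2\eta(h)\dd h.
\]
We integrate in $x$ and use Lemma \ref{lem:translation} to get
\[
\int_{\{|Z|>\lambda\}}|Z|^p\dd x\lesssim r^\alpha[W]^2\lesssim\lambda^{p-q_1}\big(1+X(\e)\big).
\]
Let $M\ge2C_0$. Multiply by $\lambda^{q-p}$ and sum over $\lambda=2^jM$, $j\ge0$. Since $q<q_1$, this gives
\[
X(\e)\le M^q|\Omega|+CM^{q-q_1}\big(1+X(\e)\big).
\]
For large $M$ the last term can be absorbed.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $q>q_1$. Balci, Diening and Surnachev \cite[Theorem 34]{BDS} construct a weight $0\le a\in C^{0,\alpha}$ on a cube $\Omega$ with the following property: $C_c^\infty(\Omega)$ is not dense in the space of functions with zero boundary values and finite energy $\int_\Omega|Du|^p+a|Du|^q\dd x$. For this integrand, convergence in $W^{1,p}$ together with convergence of the energies implies convergence in the energy space. So the conclusion of Proposition \ref{prop:gap} fails. By Lemma \ref{lem:duality}, the Lavrentiev phenomenon occurs for some smooth $f$ and $g$. The corresponding pointwise minimiser is not in $W^{1,q}(\Omega)$.
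\end{remark}

\section{Counterexamples}\label{sec:examples}
We prove Theorem \ref{thm:sharp}. We may take $m=2$; for larger $m$, add zero components to the maps $U$ and $\sigma$ below.

\subsection{The integrand}
Let $s>n/q$. For $x\ne0$ write $t=x_n/|x|$, and define
\[
U=|x|^{1-s}(1,t),\qquad\psi=|x|^{s-n}(t,-1).
\]
Let $\sigma$ be the $2\times n$ matrix field with rows
\[
\sigma^i=x\,\partial_n\psi^i-(s-1)\psi^ie_n,\qquad i=1,2.
\]
It is smooth away from $0$ and homogeneous of degree $s-n$. Fix $\zeta\in C_c^\infty(\R^n\setminus\{0\})$ equal to $1$ near $\partial\Omega$, and put $g=\zeta U$.

\begin{lemma}\label{lem:field}
We have $\sigma\cdot DU=0$ away from $0$. Moreover, there is $c_0>0$ such that
\begin{equation}\label{eq:flux}
\int_\Omega\sigma\cdot Dv\dd x=c_0\tau\qquad\text{for all }\tau>0\text{ and }v\in W^{1,q}_{\tau g}(\Omega).
\end{equation}
\end{lemma}
\begin{proof}
By homogeneity $\Div(\psi^ix)=s\psi^i$. Therefore
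\[
\sigma^i_j=\sum_{k=1}^n\partial_k\big(\psi^i(x_j\delta_{kn}-x_k\delta_{jn})\big).
\]
The matrix in brackets is antisymmetric in $j,k$ and belongs to $W^{1,1}_{\rm loc}(\R^n)$. Hence $\Div\sigma^i=0$ in distributions on $\R^n$.

Since $U\cdot\psi=0$, we have
\[
U\cdot\partial_n\psi=-\psi\cdot\partial_nU=|x|^{1-n}\partial_nt=|x|^{-n}(1-t^2).
\]
It follows that
\[
U^1\sigma^1+U^2\sigma^2=(1-t^2)\frac x{|x|^n}.
\]
Away from $0$, the divergence of the left side is $\sigma\cdot DU$. The divergence of the right side is zero, because $x\cdot Dt=0$. This proves the first claim.

As $g$ vanishes near $0$, the divergence theorem gives
\[
\int_\Omega\sigma\cdot Dg\dd x=\int_{\partial\Omega}(1-x_n^2)\dd\mathcal H^{n-1}=:c_0>0.
\]
Finally, $\sigma\in L^{q'}(\Omega)$ because $s>n/q$. So $\int_\Omega\sigma\cdot D\varphi\dd x=0$ for all $\varphi\in W^{1,q}_0(\Omega)$, and \eqref{eq:flux} follows.
\end{proof}

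The field $A=|x|^{n-s}\sigma$ is homogeneous of degree $0$. We define
\[
F(x,z)=(1+|z|^2)^{\frac p2}+|x|^\alpha|A(x)\cdot z|^q,
\]
where the last term is read as $0$ at $x=0$. This integrand is $C^1$ in $z$ and satisfies \eqref{H1} and \eqref{H2}. On the unit sphere, $x\mapsto|A(x)\cdot z|^q$ is bounded and Lipschitz with constants $C|z|^q$. So for $0<|y|\le|x|$,
\[
|F(x,z)-F(y,z)|\le C|z|^q\Big(|x|^\alpha-|y|^\alpha+|y|^\alpha\min\Big\{1,\frac{|x-y|}{|y|}\Big\}\Big)\le C|z|^q|x-y|^\alpha,
\]
which gives \eqref{H3}. From now on constants may depend on $s$, but not on $\tau\ge1$. By H\"older's inequality, for measurable $E\subset\Omega$,
\begin{equation}\label{eq:holderE}
\int_E|\sigma\cdot Dv|\dd x\le\F(v)^{\frac1q}\Big(\int_E|x|^{(s-n-\frac\alpha q)q'}\dd x\Big)^{\frac1{q'}}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:sharp}}
\begin{proof}[Proof of {\normalfont(i)}]
Since $q>\frac{(n+\alpha)p}n$, we can choose $s$ with
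\[
\frac{n+\alpha}q<s<\min\Big\{\frac np,\ \alpha+\frac nq\Big\}.
\]
By the lower bound on $s$, the last integral in \eqref{eq:holderE} is finite for $E=\Omega$. So \eqref{eq:flux} gives $\F(v)\ge c\tau^q$ for all $v\in W^{1,q}_{\tau g}(\Omega)$. On the other hand, $sp<n$ implies $\tau U\in W^{1,p}_{\tau g}(\Omega)$, and $A\cdot DU=0$ gives $\F(\tau U)\le C\tau^p$. Hence, for large $\tau$,
\begin{equation}\label{eq:gap}
\F(\tau U)<\inf_{W^{1,q}_{\tau g}(\Omega)}\F.
\end{equation}
Thus the Lavrentiev phenomenon occurs, and the pointwise minimiser is not in $W^{1,q}(\Omega)$.

Suppose that a relaxed minimiser $u$ belongs to $W^{1,q}(\Omega)$. Since $\overline\F=\F$ on $W^{1,q}_{\tau g}(\Omega)$, it minimises $\F$ in this class. So
\begin{equation}\label{eq:EL}
\int_\Omega\partial_zF(x,Du)\cdot(Dv-Du)\dd x=0\qquad\text{for all }v\in W^{1,q}_{\tau g}(\Omega).
\end{equation}
Take $v=\tau\eta_rU$, where the cut-off $\eta_r$ vanishes on $B_r(0)$, equals $1$ outside $B_{2r}(0)$, and satisfies $|D\eta_r|\le C/r$. Then $|Dv|\le C\tau|x|^{-s}$, uniformly in $r$. Moreover,
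\[
|\partial_zF(x,Du)|\,|x|^{-s}\le C(1+|Du|)^{p-1}|x|^{-s}+C|Du|^{q-1}|x|^{\alpha-s}.
\]
This is integrable, because the upper bounds on $s$ give $|x|^{-s}\in L^p(\Omega)$ and $|x|^{\alpha-s}\in L^q(\Omega)$. Letting $r\to0$, we see by dominated convergence that \eqref{eq:EL} holds for $v=\tau U$. Convexity now yields $\F(\tau U)\ge\F(u)$, which contradicts \eqref{eq:gap}.
\end{proof}

\begin{proof}[Proof of {\normalfont(ii)}]
Take $s=\frac np=\frac{n+\alpha}q$, and set $T=\tau^{1-p/q}=\tau^{\frac\alpha{n+\alpha}}\ge1$. By Theorem \ref{thm:main}, the minimiser $u$ belongs to $W^{1,q}_{\tau g}(\Omega)$.

Let $\eta=(1+T^{-1}\log|x|)_+$. Then $\tau\eta U$ is admissible and vanishes for $|x|\le e^{-T}$. Since $A\cdot DU=0$,
\[
|D(\eta U)|\le C|x|^{-s},\qquad|A\cdot D(\eta U)|\le CT^{-1}|x|^{-s}.
\]
As $sp=sq-\alpha=n$, minimality gives
\[
\F(u)\le\F(\tau\eta U)\le C\big(1+\tau^pT+\tau^qT^{1-q}\big)\le C\tau^qT^{1-q}.
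\]

Let $r=e^{-\delta T}$ with $\delta>0$. The weight in \eqref{eq:holderE} is now $|x|^{-n}$. Therefore
\[
\int_{\Omega\setminus B_r(0)}|\sigma\cdot Du|\dd x\le C\tau T^{-\frac1{q'}}(\delta T)^{\frac1{q'}}\le\frac{c_0\tau}2
\]
for a small $\delta$ independent of $\tau$. By \eqref{eq:flux},
\[
\frac{c_0\tau}2\le\|\sigma\|_{L^{q'}(B_r(0))}\|Du\|_{L^q(\Omega)}\le Cr^{\frac\alpha q}\|Du\|_{L^q(\Omega)}.
\]
Hence $\|Du\|_{L^q(\Omega)}\ge c\tau\exp(\alpha\delta T/q)$, which proves the claim for large $\tau$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BDS} A.~Kh. Balci, L.~Diening, M.~Surnachev. New examples on Lavrentiev gap using fractals. \emph{Calc. Var. Partial Differential Equations} 59 (2020). arXiv:1906.04639.
\bibitem{BCM} P.~Baroni, M.~Colombo, G.~Mingione. Regularity for general functionals with double phase. \emph{Calc. Var. Partial Differential Equations} 57 (2018), Paper 62.
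\bibitem{BBCLM} M.~Borowski, P.~Bousquet, I.~Chlebicka, B.~Lledos, B.~Miasojedow. Discarding Lavrentiev's gap in non-autonomous and non-convex variational problems. arXiv:2410.14995.
\bibitem{BGS} M.~Bul\'i\v cek, P.~Gwiazda, J.~Skrzeczkowski. On a range of exponents for absence of Lavrentiev phenomenon for double phase functionals. \emph{Arch. Ration. Mech. Anal.} 246 (2022). arXiv:2110.13945.
\bibitem{CKP} M.~Carozza, J.~Kristensen, A.~Passarelli di Napoli. Higher differentiability of minimizers of convex variational integrals. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 28 (2011), 395--411.
\bibitem{DM20} C.~De Filippis, G.~Mingione. On the regularity of minima of non-autonomous functionals. \emph{J. Geom. Anal.} 30 (2020). arXiv:1905.10534.
\bibitem{DM21} C.~De Filippis, G.~Mingione. Interpolative gap bounds for nonautonomous integrals. \emph{Anal. Math. Phys.} 11 (2021). arXiv:2103.00743.
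\bibitem{DG} E.~De Giorgi. Un esempio di estremali discontinue per un problema variazionale di tipo ellittico. \emph{Boll. Un. Mat. Ital.} (4) 1 (1968), 135--137.
\bibitem{EMMP} M.~Eleuteri, P.~Marcellini, E.~Mascolo, A.~Passarelli di Napoli. On the interplay between $(p,q)$-growth and $x$-dependence of the energy integrand: a limit case. arXiv:2602.12033.
\bibitem{ELP} A.~Esposito, F.~Leonetti, P.~V. Petricca. Absence of Lavrentiev gap for non-autonomous functionals with $(p,q)$-growth. \emph{Adv. Nonlinear Anal.} 8 (2019), 73--78.
\bibitem{ELM} L.~Esposito, F.~Leonetti, G.~Mingione. Sharp regularity for functionals with $(p,q)$ growth. \emph{J. Differential Equations} 204 (2004), 5--55.
\bibitem{Grisvard} P.~Grisvard. \emph{Elliptic Problems in Nonsmooth Domains}. Pitman, 1985.
\bibitem{Hasto} P.~H\"ast\"o. A fundamental condition for harmonic analysis in anisotropic generalized Orlicz spaces. \emph{J. Geom. Anal.} 33 (2023).
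\bibitem{HO} P.~H\"ast\"o, J.~Ok. Optimal approximation results for non-standard growth functionals in the super-dimensional case. arXiv:2611.15428.
\bibitem{IK} C.~Irving, L.~Koch. Boundary regularity results for minimisers of convex functionals with $(p,q)$-growth. arXiv:2212.14723.
\bibitem{Koch} L.~Koch. Global higher integrability for minimisers of convex functionals with $(p,q)$-growth. \emph{Calc. Var. Partial Differential Equations} 60 (2021). arXiv:2010.15766.
\bibitem{Koch22} L.~Koch. On global absence of Lavrentiev gap for functionals with $(p,q)$-growth. arXiv:2210.15454.
\bibitem{KRS} L.~Koch, M.~Ruf, M.~Sch\"affner. On the Lavrentiev gap for convex, vectorial integral functionals. \emph{J. Funct. Anal.} 288 (2025), 110793.
\bibitem{Mar89} P.~Marcellini. Regularity of minimizers of integrals of the calculus of variations with non standard growth conditions. \emph{Arch. Ration. Mech. Anal.} 105 (1989), 267--284.
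\bibitem{Mar91} P.~Marcellini. Regularity and existence of solutions of elliptic equations with $p,q$-growth conditions. \emph{J. Differential Equations} 90 (1991), 1--30.
\bibitem{Savare} G.~Savar\'e. Regularity results for elliptic equations in Lipschitz domains. \emph{J. Funct. Anal.} 152 (1998), 176--201.
\bibitem{Zhikov} V.~V. Zhikov. On Lavrentiev's phenomenon. \emph{Russian J. Math. Phys.} 3 (1995), 249--269.
\end{thebibliography}
\end{document}
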